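\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\uout}{u^{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp cut-off for the stochastic Keller-Segel equation]{The sharp cut-off threshold in the microscopic derivation of the stochastic Keller-Segel equation}
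\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how fast the mollification length $\ep_N\to0$ may shrink in the particle approximation of the three-dimensional stochastic Keller-Segel (KS) equation. For $N$ particles driven by standard idiosyncratic noises and a general common noise, the mean-field limit holds if and only if
$\frac{\chi c_\psi}{N\ep_N}-2\ln N-\frac92\ln\ln N\to-\infty$.
Here $\chi$ is the sensitivity and $c_\psi$ is an explicit constant of the mollifier. Under this condition the convergence is quantitative and lasts for the whole lifetime of the solution, without smallness or divergence-free assumptions. Otherwise bound pairs form, and the limit fails on every initial time interval.
\end{abstract}
\maketitle

\section{Introduction}

Cells that secrete a chemical and drift up its gradient tend to aggregate, while their random motion spreads them out. The Keller-Segel (KS) equation \cite{KS} is the standard continuum model of this competition. Huang and Qiu \cite{HQ} added a random environment felt by all the cells, and obtained the stochastic KS equation on $\R^d$, $d=2,3$:
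\begin{equation}\label{SPDE}
\mathrm d\rho_t=\Big[\frac12\sum_{i,j}D_{ij}\big((\nu_t\nu_t^\top+\sigma_t\sigma_t^\top)^{ij}\rho_t\big)-\chi\dv(\rho_t\nabla\G*\rho_t)\Big]\ud t-\sum_{k=1}^{d'}\dv(\rho_t\sigma_t^{k})\ud W^k_t .
\end{equation}
Here $\chi>0$, $\G$ is the kernel of $(I-\Delta)^{-1}$, the deterministic coefficients $\nu_t(x),\sigma_t(x)$ are $d\times d'$ matrices, and $\sigma^k$ is the $k$-th column of $\sigma$. The corresponding particle system is
\begin{equation}\label{particle}
\mathrm dX^i_t=\frac{\chi}{N-1}\sum_{j\ne i}\nabla\G_\ep(X^i_t-X^j_t)\ud t+\nu_t(X^i_t)\ud B^i_t+\sigma_t(X^i_t)\ud W_t,\qquad i=1,\dots,N,
\end{equation}
where $\G_\ep=\psi_\ep*\G$, $\psi_\ep=\ep^{-d}\psi(\cdot/\ep)$, and $\psi$ is a smooth probability density supported in the unit ball. The Wiener processes $W,B^1,\dots,B^N$ and the initial positions are independent, and each $X^i_0$ has density $\rho_0$. Let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, and let $\tau^*$ be the lifetime of $\rho$ in $W^{2,2}$. Given $\ep=\ep_N\to0$, we say that the mean-field limit holds on $(0,t_0)$ if
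\begin{equation}\label{MF}
\one_{\{t<\tau^*\}}\la\mu^N_t-\rho_t,\varphi\ra\longrightarrow0\quad\text{in probability, for all }t\in(0,t_0),\ \varphi\in C_c^\infty(\R^d).
\end{equation}
In \cite[Section 5]{HQ} this limit is proved, with a logarithmic rate, when $\ep^{-d}$ is a small multiple of $\ln N$, $\sigma$ is divergence-free and $\|\rho_0\|_4$ is small.

Smaller cut-offs have been treated in several settings. Knorst, Olivera and de Souza \cite{KOS} reach $\ep=N^{-\alpha}$ for a range of $\alpha<1/(2d)$, on the torus and with spatially constant common noise. Without common noise, algebraic cut-offs are treated in \cite{CGP,HLL,ORT,CGH}; none of these is smaller than the interparticle distance $N^{-1/d}$. In the plane the cut-off can be removed in subcritical regimes \cite{FJ,BJW}. In three dimensions it can be removed for the repulsive force \cite{LL}, and for a short time for well-separated particles without noise \cite{NS}. For attractive Brownian particles in three dimensions the force dominates the diffusion at small scales, and the question is which cut-offs lead to \eqref{SPDE} at all.

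In this paper we answer that question for $d=3$, $\nu=\sqrt2I$ and a radially nonincreasing mollifier. The datum $\rho_0$ is any probability density in $W^{2,2}$ with a finite second moment, $\chi$ is arbitrary, and $\sigma$ need not be divergence-free. We prove that \emph{the mean-field limit holds if and only if}
\begin{equation}\label{criterion}
\frac{\chi c_\psi}{N\ep_N}-2\ln N-\frac92\ln\ln N\longrightarrow-\infty,\qquad c_\psi:=\int_{\R^3}\frac{\psi(x)}{4\pi|x|}\ud x .
\end{equation}
Under \eqref{criterion}, it holds on $(0,\infty)$ with a rate, as does conditional propagation of chaos in total variation (Theorem \ref{thm-main}). If \eqref{criterion} fails, it holds on no interval $(0,t_0)$ (Theorem \ref{thm-fail} and Corollary \ref{cor-iff}). For example, $\ep_N=\alpha/(N\ln N)$ is admissible exactly when $\alpha\ge\chi c_\psi/2$. As far as we know, the criterion is new even for $\sigma=0$.

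The following heuristic explains \eqref{criterion}. Put
\begin{equation}\label{kappa}
\chi_N=\frac{\chi}{N-1},\qquad u=\chi_N\G_\ep,\qquad \beta=u(0),\qquad \kappa_N=N^{-2}(1+\beta)^{-9/2}e^{\beta}.
\end{equation}
Condition \eqref{criterion} says that $\kappa_N\to0$. A particle comes within distance $1/N$ of another about once per unit time, as in the coagulation model of Hammond and Rezakhanlou \cite{HR}. The pair then falls into a potential well of depth $\beta$, and Kramers' law predicts that it stays there for a time of order $\kappa_N$. While bound, it diffuses more slowly than a single particle. Near the threshold, clusters of three or more particles are expected to persist, so a proof of convergence has to tolerate them.

Our approach is to compare the conditional law of $n+1$ particles with the product of $\rho_t$ and the conditional law of $n$ particles. Adding one particle at a time is the idea of the cavity method \cite{MPV}. The conditional Liouville equation was used with relative entropy, for bounded kernels, in \cite{Ni}. We use a Hellinger-type distance instead. It allows us to measure the force exerted by the clusters only through the $L^1$ norm of its divergence, which is bounded by their total mass. Encounters with single particles are described by a two-body corrector. Correctors of this kind appear in \cite{HR}, and Gibbs weights in the comparison law appear in \cite{BJW}.

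For the variable coefficients $\nu$ of \cite{HQ} we obtain only a sufficient condition, namely $N\ep\to\infty$ if $d=3$ and $|\ln\ep|=o(N)$ if $d=2$ (Theorem \ref{thm-general}). Our results concern laws at fixed times, and we do not identify the limit when \eqref{criterion} fails.

Section 2 contains the assumptions and the estimates on the kernel. Section 3 develops the comparison argument, and Section 4 the estimates that keep tagged particles away from the others. Sections 5 and 6 prove that \eqref{criterion} is sufficient and necessary, respectively.

\section{Preliminaries}

\subsection{Notations}
We fix a time horizon $T$ and a level $M>\|\rho_0\|_{W^{2,2}}$. Positive constants $C,c$ may depend on $T,M,\chi,\psi,\rho_0$, the dimensions and the bounds in Assumption \ref{A1}. They never depend on $N$ or $\ep$, and dependence on an auxiliary parameter is shown by a subscript. We write $f\asymp g$ if $cg\le f\le Cg$. Throughout, $N$ is large and $\ep$ is small.

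For integrable $f,g\ge0$ let $h(f,g)=\|\sqrt f-\sqrt g\|_2$. This distance does not increase when variables are integrated out, and
\[
h^2\le\int\frac{(f-g)^2}{f+g}\le2h^2,\qquad h^2\le\|f-g\|_1 .
\]
For probability densities we also have $\|f-g\|_1\le2h$. We set $0/0=0$, and often use
$|\sum_iR_i|^2/\sum_iA_i\le\sum_i|R_i|^2/A_i$ for $A_i\ge0$.
We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Since $\zeta''$ is bounded, $|\zeta'|^2\le C\min(\zeta,1-\zeta)$.

\subsection{Auxiliary results and assumptions}
The first assumption is always in force. The second is used in Lemma \ref{lem-kernel} and in Sections 4--6.

\begin{assum}\label{A1}
We have $d\in\{2,3\}$, and $\rho_0\in W^{2,2}(\R^d)$ is a probability density. The coefficients $\nu,\sigma$ are measurable, they are bounded in $C^3(\R^d)$ uniformly in $t\ge0$, and $\nu\nu^\top\ge\lambda I$ for some $\lambda>0$.
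\end{assum}

\begin{assum}\label{A2}
We have $d=3$, $\nu\nu^\top=2I$ and $\int|x|^2\rho_0<\infty$, and $\psi$ is radial and nonincreasing.
\end{assum}

Any other constant multiple of the identity reduces to $2I$ by a change of time.

We use the following case of the $L^2$-theory of SPDEs \cite[Theorem 5.1]{Kr}. Consider, in any dimension,
\[
\mathrm df=\Big[\sum_{i,j}D_{ij}(\mathsf A^{ij}f)+\mathcal N(f)\Big]\ud t-\sum_k\dv(\Sigma_kf)\ud W^k .
\]
Suppose that $\mathsf A,\Sigma_k$ are bounded in $C^3$, that $\mathsf A-\frac12\sum_k\Sigma_k\otimes\Sigma_k$ is uniformly positive definite, and that $\mathcal N:W^{2,2}\to W^{1,2}$ is Lipschitz. Then every datum in $W^{2,2}$ gives a unique adapted solution in $L^2\big(\Omega;C([0,T];W^{2,2})\cap L^2(0,T;W^{3,2})\big)$.

For $d\le3$ the space $W^{2,2}$ is an algebra. The result therefore applies to \eqref{SPDE} if, in the nonlinear term, $\rho$ is replaced by its projection onto the ball of radius $M$ in $W^{2,2}$. By uniqueness these solutions are consistent. They define a solution of \eqref{SPDE} on $[0,\tau^*)$, where
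\[
\tau=\tau_M:=\inf\{t:\|\rho_t\|_{W^{2,2}}\ge M\}>0,\qquad\tau^*=\lim_{M\to\infty}\tau_M .
\]
Under the hypotheses of \cite[Section 5]{HQ} one has $\tau^*>T$ almost surely. Up to $\tau$, $\rho$ solves a linear equation with bounded drift. It is nonnegative by the maximum principle \cite[Theorem 5.12]{Kr}. Testing with approximations of $1$ and $|x|^2$ shows that it keeps unit mass, and a finite second moment if $\rho_0$ has one.

Put $\bar\Phi=\chi\G*\rho$ and $\bar J=\rho\nabla\bar\Phi-\nabla\rho$. For $t\le\tau$,
\begin{equation}\label{rho}
\|\rho\|_\infty+\|\nabla\rho\|_6+\|\bar J\|_6+\|\dv\bar J\|_2+\big\||\nabla\rho|^2/\rho\big\|_2\le C .
\end{equation}
The first four bounds follow from Sobolev's embedding. The last is the inequality of Lions and Villani \cite{LV}: integrate by parts to get $\int(D_i\rho)^4(\rho+\alpha)^{-2}=3\int(D_i\rho)^2(\rho+\alpha)^{-1}D_{ii}\rho$, apply the Cauchy-Schwarz inequality, and let $\alpha\downarrow0$. Since $\Delta\G_\ep=\G_\ep-\psi_\ep$, we also have
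\begin{equation}\label{uL1}
\|\nabla u\|_1+\|\nabla u\|_{6/5}+\|\Delta u\|_1\le\frac CN,\qquad
\sup_y\int\big(|\nabla\rho||\nabla u(\cdot-y)|+\rho|\Delta u(\cdot-y)|\big)\le\frac CN .
\end{equation}

\begin{lem}\label{lem-kernel}
Let Assumption \ref{A2} hold, and put $\ep_*=(N\ep^3)^{1/2}$.
\begin{enumerate}[(i)]
\item For $|z|\ge\ep$ we have $\G_\ep(z)=\alpha_\ep e^{-|z|}/(4\pi|z|)$, where $\alpha_\ep\downarrow1$ as $\ep\downarrow0$. Moreover $\nabla\G_\ep(z)=-q_\ep(z)z$ with $q_\ep$ smooth and positive. For $|z|\le1$ and $k\le2$,
\[
q_\ep\asymp\frac1{(|z|+\ep)^3},\quad|D^kq_\ep|\le\frac{Cq_\ep}{(|z|+\ep)^k},\quad
u\asymp\frac1{N(|z|+\ep)},\quad|D^ku|\le\frac{Cu}{(|z|+\ep)^k}.
\]
\item We have $N\int_{|z|\le2/N}e^u\big(1+|z|^2|\nabla u|^2+|z|^2|D^2u|\big)\ud z\le C\kappa_N$.
\item Let $N\ep\le1$. Then $\kappa_N\asymp Ne^\beta\ep_*^3$, and $\beta-u(z)\asymp|z|^2/\ep_*^2$ for $|z|\le\ep$. For $K\ge1$,
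\[
N\int_{K\ep_*\le|z|\le2/N}e^u\ud z\le C(e^{-cK^2}+e^{-c\beta})\kappa_N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The mean value property for $\Delta\G=\G$ gives the formula for $|z|\ge\ep$, with $\alpha_\ep=\int\psi_\ep(x)\sinh|x|/|x|\ud x$. The divergence theorem gives $q_\ep(z)=\int_0^1s^2(\psi_\ep-\G_\ep)(sz)\ud s$. By monotonicity, the mean of $\psi_\ep$ over a centered ball of radius at most $\ep$ is at least $c\ep^{-3}$. On the other hand $|D^k\G_\ep|\le C\ep^{-1-k}$. This proves (i).

In particular $\beta\asymp1/(N\ep)$, and (ii) is immediate if $N\ep>1$. Let $N\ep\le1$. Then $N\ep_*^3=N^{-2}(N\ep)^{9/2}$, and $|\nabla u|\asymp|z|/\ep_*^2$ for $|z|\le\ep$. These give the first two claims of (iii). On $|z|\le\ep$ the integrand in (ii) is at most $Ce^{\beta-c|z|^2/\ep_*^2}$. On $\ep\le|z|\le2/N$ it is at most $C(1+\beta)^2e^{(1-c)\beta}$. Integrating these bounds proves the remaining claims.
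\end{proof}

\section{Stability of the conditional Liouville equation}

For $n\le N$, consider \eqref{particle} with only $n$ particles but with the same pair potential $u$. Its generator is
\[
\cL=\mathsf a:D^2+b\cdot\nabla+\tfrac12\cQ,\qquad\cQ=\sum_k\Sigma_k\otimes\Sigma_k:D^2 ,
\]
where $\mathsf a$ is block diagonal with blocks $\frac12\nu\nu^\top(y_i)$, $b_i=\sum_{j\ne i}\nabla u(y_i-y_j)$, and $\Sigma_k=(\sigma^k(y_i))_{i\le n}$. We use the same symbols for every $n$. For a function $f$ of one difference $z=y_i-y_j$,
\begin{equation}\label{common}
|\Sigma_k\cdot\nabla f|\le C(|z|\wedge1)|\nabla f(z)|,\qquad|\cQ f|\le C(|z|\wedge1)^2|D^2f(z)| .
\end{equation}
For fixed $N$ and $\ep$ the coefficients are bounded and regular. Hence the conditional law of the $n$ particles given $\mathcal F^W_t$ has a symmetric density $F^n_t$, which is the $W^{2,2}$-valued solution of
\begin{equation}\label{Liouville}
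\mathrm dF^n=\cL^*F^n\ud t-\sum_k\dv(\Sigma_kF^n)\ud W^k,\qquad F^n_0=\rho_0^{\otimes n};
\end{equation}
see \cite{KR,KX}. We write $F^{n,k}$ for its $k$-particle marginal.

We compare $F^n$, for $t\le\tau$, with finite sums of fields $\Psi\cdot(\rho^{\otimes k}\otimes F^{n-k})$, in which the variables may be permuted. Here $\Psi\ge0$ is deterministic, smooth, and bounded together with its derivatives.

\begin{definition}
Such a sum $A$ has \emph{defect} $(r,R,S)$ if these are adapted, locally square integrable fields and
\[
\mathrm dA=\Big[\cL^*A+r+\dv R-\sum_k\dv(\Sigma_kS_k)\Big]\ud t+\sum_k\big[S_k-\dv(\Sigma_kA)\big]\ud W^k .
\]
The \emph{costs} of $r$, $R$ and $S$ are $\int|r|$, $\int|R|^2/A$ and $\int|S|^2/A$.
\end{definition}

Defects are additive. We may move any part of the flux $R$ into $r$ by taking its divergence.

Let $P=\rho^{\otimes k}\otimes F^{n-k}$. Let $b^0$ be the drift for which the first $k$ particles feel only $\nabla\bar\Phi$, and the others interact only among themselves. By It\^o's product rule, $P$ solves \eqref{Liouville} with $b^0$ in place of $b$. Thus $P$ has defect $(0,(b-b^0)P,0)$. If $\mathsf a=I$, the Leibniz rule shows that $\Psi P$ has a defect with $S_k=P\,\Sigma_k\cdot\nabla\Psi$ and
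\begin{equation}\label{product}
r+\dv R=P(\partial_t+\tfrac12\cQ)\Psi+(b^0P-\nabla P)\cdot\nabla\Psi+\dv\big(P[(b-b^0)\Psi-\nabla\Psi]\big).
\end{equation}

\begin{lem}\label{lem-stab}
Let $F=F^n$, and let $A$ have defect $(r,R,S)$. Let $\cD$ be either $(F-A)^2/(F+A)$ or $(A-F)_+^3/(F+A)^2$. Let $H>0$ be smooth and bounded together with its derivatives. Then, for $s\le t\le T$,
\[
\EE\Big[\int\cD H\Big]_{s\wedge\tau}^{t\wedge\tau}\le\EE\int_{s\wedge\tau}^{t\wedge\tau}\!\!\int\Big\{\cD\,\cL H+CH\Big(|r|+\frac{|R|^2+|S|^2}A\Big)+C(|R|+|S|)|\nabla H|\Big\}.
\]
\end{lem}

\begin{proof}
Write $\varrho=F+A$, $\xi=F/\varrho$ and $\cD=\varrho\,\eta(\xi)$, where $\eta(\xi)=(1-2\xi)^2$ or $(1-2\xi)_+^3$. In both cases $\eta$ is convex and $C^2$. The derivative $\cD_A=\eta-\xi\eta'$ is bounded, and $\nabla\cD_A=-\xi\eta''\nabla\xi$. The Hessian of $\cD$ in $(F,A)$ is the quadratic form $\varrho\eta''(\mathrm d\xi)^2$. By homogeneity,
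\[
\cD_F\cL^*F+\cD_A\cL^*A=\cL^*\cD-\varrho\eta''\Big(\mathsf a\nabla\xi\cdot\nabla\xi+\frac12\sum_k|\Sigma_k\cdot\nabla\xi|^2\Big).
\]
The It\^o correction is $\frac12\varrho\eta''\sum_k(\Sigma_k\cdot\nabla\xi+\xi S_k/\varrho)^2$. Its cross term cancels the last term of
\[
-\cD_A\dv(\Sigma_kS_k)=-\dv(\cD_A\Sigma_kS_k)-\xi\eta''S_k\Sigma_k\cdot\nabla\xi .
\]
The drift of $\cD$ is therefore
\[
\cL^*\cD+\cD_Ar+\dv\Big(\cD_A\Big[R-\sum_k\Sigma_kS_k\Big]\Big)
+\eta''\Big[-\varrho\,\mathsf a\nabla\xi\cdot\nabla\xi+\xi R\cdot\nabla\xi+\frac{\xi^2|S|^2}{2\varrho}\Big].
\]
By ellipticity, the last bracket is at most $C(|R|^2+|S|^2)/\varrho$. We multiply by $H$, integrate, and take expectations.

To justify the calculation, replace $(F,A)$ by $(F+\alpha,A+\alpha)$ and $H$ by $H\zeta(|\cdot|/m)$. Both fields take values in $W^{2,2}$, so It\^o's formula applies at almost every point of space. The constant $\alpha$ creates defects $r,S=O(\alpha)$ in both equations. The same cancellation applies to them, and they add $O(\alpha)$ to the bound. Let $\alpha\downarrow0$, and then $m\to\infty$.
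\end{proof}

The quantities that we estimate are
\[
e_n(t)=h^2(F^n_t,\rho_t\otimes F^{n-1}_t),\qquad E_n(t)=\EE\,e_n(t\wedge\tau),\qquad\cE(t)=\sum_{m=0}^{N-2}2^{-m}E_{N-m}(t).
\]
They vanish at $t=0$, and $e_n\le2$.

\begin{lem}\label{lem-seq}
The following hold almost surely for $t\le\tau$.
\begin{enumerate}[(i)]
\item We have $h(F^{n,k},\rho^{\otimes k})\le2k\sqrt{e_n}$, and for bounded $\varphi$,
\[
\int\Big|\frac1n\sum_j\varphi(y_j)-\la\rho,\varphi\ra\Big|^2F^n\ud y\le C\|\varphi\|_\infty^2\Big(e_n+\frac1n\Big).
\]
\item There is a measurable index set $I_1(y)$ with $\int|I_1|F^n\le Cne_n$ such that, for $\mathsf K\in L^1\cap L^2$,
\[
\int\Big\|\frac1n\sum_{j\notin I_1}\mathsf K(\cdot-y_j)-\mathsf K*\rho\Big\|_2^2F^n\ud y\le\frac2n\|\mathsf K\|_2^2+C\|\mathsf K\|_1^2e_n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry and by taking marginals, $h(F^{n,k},F^{n-1,k-1}\otimes\rho)$ and $h(F^{n,k-1},F^{n-1,k-1})$ are at most $\sqrt{e_n}$. So $h(F^{n,k},F^{n,k-1}\otimes\rho)\le2\sqrt{e_n}$, and the first claim follows by induction. Let $\pi_k$ be the conditional density of $y_k$ given $y_1,\dots,y_{k-1}$. The same bound reads $\int h^2(\pi_k,\rho)F^n\le4e_n$. The variables $\varphi(y_k)-\la\pi_k,\varphi\ra$ are martingale differences, and $\|\pi_k-\rho\|_1\le2h(\pi_k,\rho)$. This proves (i).

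Let $I_1=\{k:\pi_k(y_k)>4\rho(y_k)\}$ and $\tilde\pi_k=\pi_k\one_{\{\pi_k\le4\rho\}}$. Pointwise,
\[
\pi_k-\tilde\pi_k\le4(\sqrt{\pi_k}-\sqrt\rho)^2,\qquad(\tilde\pi_k-\rho)^2\le9\rho(\sqrt{\pi_k}-\sqrt\rho)^2 .
\]
The first inequality bounds $\int|I_1|F^n$. The fields $\one_{\{k\notin I_1\}}\mathsf K(\cdot-y_k)-\mathsf K*\tilde\pi_k$ are $L^2$-valued martingale differences, with second moments at most $\|\mathsf K\|_2^2$. Young's inequality and the second pointwise bound control $\mathsf K*(\tilde\pi_k-\rho)$.
\end{proof}

The simplest comparison field already gives a result for general coefficients.

\begin{thm}\label{thm-general}
Let Assumption \ref{A1} hold. Put $\mathfrak r_N=\ep^2+(N\ep)^{-1}$ if $d=3$, and $\mathfrak r_N=\ep^2+|\ln\ep|/N$ if $d=2$. Then, for $t\le T$, $k\le N$ and bounded measurable $\varphi$,
\begin{equation}\label{rates}
\EE\Big[\one_{\{t\le\tau_M\}}\|F^{N,k}_t-\rho_t^{\otimes k}\|_1^2\Big]\le Ck^2\mathfrak r_N,\qquad
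\EE\Big[\one_{\{t\le\tau_M\}}|\la\mu^N_t-\rho_t,\varphi\ra|^2\Big]\le C\|\varphi\|_\infty^2\mathfrak r_N .
\end{equation}
\end{thm}

\begin{proof}
Let $N-\sqrt N\le n<N$ and $A=\rho(x)F^n(y)$. The $y_j$-components of the flux $(b-b^0)A$ are $A\nabla u(y_j-x)$. Together they cost at most $Cn\|\nabla u\|_2^2\le C\mathfrak r_N$. The $x$-component is
\[
A\sum_{j\in I_1}\nabla u(x-y_j)+A\Big(\sum_{j\notin I_1}\nabla u(x-y_j)-\nabla\bar\Phi(x)\Big).
\]
We move the first term into $r$. The divergence is taken in $x$ only, so $I_1(y)$ is not differentiated, and the cost is at most $Ce_n$ by \eqref{uL1}. For the second term we use Lemma \ref{lem-seq}(ii) with $\mathsf K=n\nabla u$. Since $\|\mathsf K*\rho-\nabla\bar\Phi\|_2\le C(\ep+N^{-1/2})$, its cost is at most $C(e_n+\mathfrak r_N)$.

Lemma \ref{lem-stab}, with the first choice of $\cD$ and $H=1$, now gives $E_{n+1}(t)\le2E_{n+1}(s)+C\int_s^tE_n+C\mathfrak r_N$. We sum with the weights in $\cE$. The omitted indices contribute at most $C2^{-\sqrt N}$, so
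\begin{equation}\label{easy}
\cE(t)\le2\cE(s)+C\int_s^t\cE+C\mathfrak r_N .
\end{equation}
Gronwall's inequality and Lemma \ref{lem-seq}(i) complete the proof.
\end{proof}

\section{Separation of tagged particles from the others}

From now on Assumption \ref{A2} holds. For $y\in\R^{3n}$, $n\le N$, put
\[
U(y)=\sum_{j<k}u(y_j-y_k),\quad\Phi(x,y)=\sum_ju(x-y_j),\quad
\cV(y)=\frac1N\sum_{j\ne k}|y_j-y_k|\,|\nabla u(y_j-y_k)| .
\]
Then $b=\nabla U$. Let $v_n=\int\cV F^n$ be the mean virial, and let $J^n=F^n\nabla U-\nabla F^n$ be the current.

\begin{lem}\label{lem-apriori}
We have $\EE\int_0^Tv_n\ud t\le C$ and $\EE\int_0^T\!\int|J^n|^2/F^n\ud y\ud t\le CN/\ep$.
\end{lem}

\begin{proof}
Since the force is central and attractive,
\begin{equation}\label{virial}
\cL|y|^2=6n+\sum_j|\sigma(y_j)|^2-N\cV(y).
\end{equation}
This gives the first bound, and also $\EE\int|y|^2F^n_T\le CN$. Write $F=F^n$. It\^o's formula, applied to $(F+\alpha)\ln(F+\alpha)-\alpha\ln\alpha$ with $\alpha\downarrow0$, and integration by parts give
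\[
\EE\Big[\int F(\ln F-U)\Big]_0^T+\EE\int_0^T\!\!\int\frac{|J^n|^2}F
=\frac12\EE\int_0^T\!\!\int F\Big(\sum_k\operatorname{tr}\big[(D\Sigma_k)^2\big]-\cQ U\Big).
\]
By Lemma \ref{lem-kernel} and \eqref{common}, $|U|+|\cQ U|\le CN/\ep$. The trace and the initial entropy are at most $CN$. Finally, $\int F\ln F\ge-\int|y|^2F-Cn$.
\end{proof}

Fix $\theta\in(0,1]$ and define
\[
w(z)=\frac{34}{1+N^2|z|^2/\theta^2},\qquad w_j=w(x-y_j),\qquad\Gamma=\sum_jw_j,\qquad\Xi(x,y)=\zeta(\Gamma).
\]
The cut-off $\Xi(\cdot,y)$ is supported in $O=\{x:\Gamma\le2\}$, where $|x-y_j|\ge4\theta/N$ for all $j$. Because $w$ decays slowly, a larger cluster is surrounded by a larger excluded region. For $x\in O$ and $|z|\le2\theta/N$,
\begin{equation}\label{dominate}
|\nabla w_j|\le C_\theta Nw_j^{3/2},\qquad|\nabla u(x+z-y_j)|\le C_\theta Nw_j,\qquad|D^2u(x+z-y_j)|\le C_\theta N^2w_j^{3/2}.
\end{equation}

\begin{lem}\label{lem-cut}
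The following hold for every configuration $y$ and every index set $I$.
\begin{enumerate}[(i)]
\item $N^2\int_O\big[\big(\sum_{j\in I}w_j^{3/2}\big)^2+\sum_{j\in I}w_j^2\big]\ud x\le C|I|/N$.
\item The set $\{x:\Gamma\ge1\}$ has volume at most $C/N$, and $|\cQ\Xi|+|\Sigma_k\cdot\nabla\Xi|^2/\Xi\le C\one_{\{\Gamma\ge1\}}$.
\item $\int|(\Delta_y+\nabla U\cdot\nabla_y)\Xi|\ud x\le C\theta(1+\cV)$.
\item Let $L\ge\max(2,N\ep)$. If $I$ contains every $j$ with $\min_{k\ne j}|y_j-y_k|\le L/N$, then
\[
\int N\sum_{k\in I}w_k\,|\nabla_x\Xi|\ud x\le C_\theta\Big(\frac{|I|}N\ln L+\frac{1+\cV}{\sqrt L}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\sum_Iw_j^{3/2})^2\le\Gamma\sum_Iw_j^2$ and $\|w\|_2^2\le CN^{-3}$. This gives (i). It also gives $\|\Gamma\|_2^2\le C/N$, and hence the volume bound. The rest of (ii) follows from \eqref{common}, because $|z||\nabla w|+|z|^2|D^2w|\le Cw$.

For (iii), note that $\|\nabla w\|_2^2+\|D^2w\|_1\le C\theta/N$. By the oddness of the force,
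\[
\nabla U\cdot\nabla_y\Gamma=-\sum_{j<k}\nabla u(y_j-y_k)\cdot\big(\nabla w(x-y_j)-\nabla w(x-y_k)\big).
\]
The last factor has $L^1$ norm at most $|y_j-y_k|\,\|D^2w\|_1$, which proves (iii).

For (iv), measure lengths in units of $1/N$ and write $\la x\ra=(1+|x|^2)^{1/2}$. The left-hand side is at most
\[
\frac{C_\theta}N\sum_j\sum_{k\in I}\int_O\la x-y_j\ra^{-3}\la x-y_k\ra^{-2}\ud x,
\qquad\text{and}\quad\sum_k\la x-y_k\ra^{-2}\le C_\theta\ \text{ on }O .
\]
If $|y_j-y_k|>L$, the integral is at most
\[
\int|x-y_j|^{-5/2}|x-y_k|^{-2}\ud x=C|y_j-y_k|^{-3/2}\le CL^{-1/2}|y_j-y_k|^{-1}.
\]
Since $L\ge N\ep$, Lemma \ref{lem-kernel}(i) bounds the total contribution of these pairs by $C_\theta L^{-1/2}(1+\cV)$.

In every remaining pair, $j\in I$. Fix such a $j$, and let $n_j$ be the number of $k$ with $|y_j-y_k|\le L$. We sum over these $k$. The region $|x-y_j|\le2L$ contributes at most $C_\theta\int_{|x|\le2L}\la x\ra^{-3}\le C_\theta\ln L$. Outside that region the sum over $k$ is comparable to $n_j|x-y_j|^{-2}$, so $x\in O$ forces $|x-y_j|^2\ge c_\theta n_j$. The contribution there is at most $Cn_j\int_{|x|^2\ge c_\theta n_j}|x|^{-5}\le C_\theta$.
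\end{proof}

Take for $I$ all the indices, and take $L=L_\theta(2+N\ep)$ with $L_\theta$ large. Then \eqref{dominate} and Lemma \ref{lem-cut} give, for $|z|\le2\theta/N$,
\begin{gather}
\int\Big(\frac{|\nabla_{x,y}\Xi|^2}\Xi+\Xi|\nabla_y\Phi|^2+\Xi\,|\nabla_x\Phi(x+z,y)-\nabla_x\Phi(x,y)|^2\Big)\ud x\le C_\theta,\label{cut1}\\
\int|\nabla_x\Phi(x+z,y)|\,|\nabla_x\Xi(x,y)|\ud x\le C_\theta\ln(2+N\ep)+\theta\cV(y).\label{cut2}
\end{gather}

We now add two tagged particles $x,x'$ to a configuration $y$ of $n\le N-2$ particles. Put $z=x-x'$ and $a=\rho(x)\Xi(x,y)$. A prime denotes evaluation at $x'$, and $\nabla a$, $\nabla\Phi$ are gradients in the first argument. The next lemma reduces the defect of a pair to a two-body problem.

\begin{lem}\label{lem-pair}
Let $g=g_0+g_1$, where $g_0,g_1\ge0$ are smooth functions of $(t,z)$, bounded together with their derivatives, and $g_1=0$ for $|z|\ge2\theta/N$. Put
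\[
\mathsf j=g\nabla u-\nabla g,\qquad\mathsf m=g+|\nabla g_0|+|z|^2\big(|D^2g|+|\nabla g|^2/g\big).
\]
Then $\Pi=aa'g(z)F^n(y)$ has a defect of the form
\[
\big(r+aa'F^n\partial_tg,\ \ R+aa'F^n\,(\mathsf j,-\mathsf j,0),\ \ S\big).
\]
For each fixed $z$, with integration over $x$ and $y$, it satisfies
\[
\iint|r|\le\big(C_\theta\ln(2+N\ep)+C\theta v_n\big)\mathsf m(z),\qquad
\iint\Big(\frac{|R|^2+|S|^2}\Pi+|R|+|S|\Big)\le C_\theta\,\mathsf m(z).
\]
\end{lem}

\begin{proof}
Write $F=F^n$, and use \eqref{product} with $P=\rho\rho'F$ and $\Psi=\Xi\Xi'g$. After removing the two explicit terms, we can rearrange it as $r+\dv R=\frac12P\cQ\Psi+\mathcal T_1+\mathcal T_2+\mathcal T_3$, where
\begin{align*}
\mathcal T_1&=Pg\,(\Delta_y+\nabla U\cdot\nabla_y)(\Xi\Xi')+\dv_y\big(Pg\,[\Xi\Xi'\nabla_y(\Phi+\Phi')-2\nabla_y(\Xi\Xi')]\big),\\
\mathcal T_2&=-gF\big(a'\Xi\dv\bar J+a\Xi'(\dv\bar J)'\big)-\dv_x(a'gF\nabla a)-\dv_{x'}(agF\nabla a'),\\
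\mathcal T_3&=\dv_x(\Pi\nabla\Phi)+\dv_{x'}(\Pi\nabla\Phi').
\end{align*}
By \eqref{common} and Lemma \ref{lem-cut}(ii), $|P\cQ\Psi|+|S|^2/\Pi\le CP\mathsf m$. In $\mathcal T_1$ and $\mathcal T_2$, we put the first term into $r$ and the fluxes into $R$. The required bounds follow from Lemma \ref{lem-cut}(iii), \eqref{cut1} and \eqref{rho}.

The part of $\mathcal T_3$ that contains $g_0$ equals
\[
g_0F\big(a'\dv(a\nabla\Phi)+a\dv(a'\nabla\Phi')\big)+aa'F\,\nabla g_0\cdot(\nabla\Phi-\nabla\Phi').
\]
Since $(\nabla_x+\nabla_{x'})g_1=0$, the part that contains $g_1$ equals
\[
g_1F\big(a'\dv(a\nabla\Phi)+a\nabla\Phi\cdot\nabla a'\big)+\dv_{x'}\big(aa'g_1F(\nabla\Phi'-\nabla\Phi)\big).
\]
We put the last flux into $R$ and bound it by \eqref{cut1}. All the other terms go into $r$, and are bounded by \eqref{uL1} and \eqref{cut2}. Finally $\iint\Pi\le Cg$, so the Cauchy-Schwarz inequality gives the bound on $|R|+|S|$.
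\end{proof}

\section{Mean-field limit of the particle system \eqref{particle} down to the threshold}

Recall the definition \eqref{kappa} of $\kappa_N$.

\begin{thm}\label{thm-main}
Let Assumptions \ref{A1} and \ref{A2} hold. For every $T$ and $M$ there are $C,\vartheta>0$ such that \eqref{rates} holds with $\mathfrak r_N=(\kappa_N+\ep)^\vartheta$.
\end{thm}

\begin{proof}
Put $L_*=(\kappa_N+\ep)^{-1/20}$. We may assume that $L_*$ exceeds any fixed constant, since otherwise the claim is trivial. Since $\kappa_N\ge cN^{-2}$, we then have $L_*\le\min(N^{1/5},1/\kappa_N,1/\ep)$. Also $\kappa_N\le1$, so $\ep\ge c/(N\ln N)$. We shall prove that, for $6\le L\le L_*$ and $s\le t\le T$,
\begin{equation}\label{key}
\cE(t)\le C_0\big(\cE(s)+L^{-1/2}\big)+C_0\ln L\int_s^t\cE .
\end{equation}
If $L<N\ep$, this follows from \eqref{easy}. So let $L\ge N\ep$. Take $\theta=1$ and $N-\sqrt N\le n<N$, and write $F=F^n$. We call a term \emph{negligible} if its cost, integrated over $[0,T\wedge\tau]$, has expectation at most $CL^{-1/2}$.

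\smallskip
\emph{Step 1: the comparison field.}
Put $\ell=L/N$, $\uin=\zeta(|z|/\ell)u$ and $\uout=u-\uin$. Both parts satisfy \eqref{uL1}, and their gradients are at most $C/(N|z|^2)$. Moreover $\|\nabla\uin\|_1\le C\ell/N$ and $\|\nabla\uout\|_2^2\le C/(NL)$. Define
\[
g=e^{\uin}-\zeta(w),\qquad\mathsf v=\zeta(w)\nabla\uin-\zeta'(w)\nabla w .
\]
Both vanish for $|z|\ge2\ell$, and $g\ge\uin+1-\zeta(w)$. The reason for this choice is the identity
\begin{equation}\label{flux}
g\nabla u-\nabla g=-\mathsf v+g\nabla\uout .
\end{equation}
The field $\mathsf v$ vanishes for $|z|\le4/N$, and $|\nabla\uin|^2/\uin\le C/(N|z|^3)$. Hence
\begin{equation}\label{vbounds}
\int|\mathsf v|^2\le\frac CN,\qquad\int\frac{|\mathsf v|^2}g\le\frac{C\ln L}N .
\end{equation}
In Lemma \ref{lem-pair} take $g_1=\zeta(N|z|)g$. For $|z|\le1/N$ we have $g=e^u$ and $g_0=0$. For $1/N\le|z|\le2\ell$ we have $g\le C$ and $\mathsf m\le CN$. By Lemma \ref{lem-kernel}(ii),
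\begin{equation}\label{mass}
N\int\mathsf m\le C(\kappa_N+L^3/N)\le C/L .
\end{equation}
Let $\hat y_j$ be $y$ with $y_j$ deleted. Put $F_j=\rho(y_j)F^{n-1}(\hat y_j)$, $P=\rho(x)F$ and $P_j=\rho(x)F_j$. We compare $F^{n+1}(x,y)$ with
\[
A=\Xi P+\sum_{j=1}^n\Pi_j,\qquad\Pi_j=\Xi_jP_j\,g(x-y_j),\qquad\Xi_j=\Xi(x,\hat y_j)\,\Xi(y_j,\hat y_j).
\]
By Lemma \ref{lem-cut}(ii) and \eqref{mass},
\begin{equation}\label{close}
h^2(A,\rho\otimes F)\le\|A-P\|_1\le C/L .
\end{equation}

\emph{Step 2: negligible terms.}
Apply Lemma \ref{lem-pair} to each $\Pi_j$. The sums over $j$ of the terms $r,R,S$ are negligible, by \eqref{mass} and Lemma \ref{lem-apriori}. So are the fluxes coming from $g\nabla\uout$ in \eqref{flux}, which cost at most $CN\int g|\nabla\uout|^2\le C/L$.

For $\Xi P$ we use \eqref{product}. The terms $P\cQ\Xi$ and $S$ cost at most $C/N$, by Lemma \ref{lem-cut}(ii). Next,
\[
(b^0P-\nabla P)\cdot\nabla\Xi=F\bar J\cdot\nabla_x\Xi+\rho\,J^n\cdot\nabla_y\Xi .
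\]
We put both terms into $r$. The first costs at most $CN^{-1/3}$, because
\[
\int|\bar J||\nabla_x\Xi|\ud x\le\|\bar J\|_6\|\nabla_x\Xi\|_2\,|\{\Gamma\ge1\}|^{1/3}.
\]
Since $\int_{\{\Gamma\ge1\}}|\nabla w_j|\ud x\le CN^{-2}\ln N$, the second costs at most $CN^{-2}\ln N\,\big(n\int|J^n|^2/F\big)^{1/2}$. By Lemma \ref{lem-apriori}, its expected time integral is at most $C\ln N/(N\sqrt\ep)\le CN^{-1/3}$.

Write $\uin_j=\uin(x-y_j)$, and similarly $\uout_j$. In the rest of the proof, $\nabla$ acting on these functions, on $w_j$ or on $\bar\Phi(x)$ is the full gradient in $(x,y)$. What remains of the defect of $A$ is the flux
\begin{equation}\label{rest}
\Xi P\Big(\sum_j\nabla\uout_j-\nabla\bar\Phi\Big)+\sum_j\mathcal R_j,\qquad
\mathcal R_j=P\big(\zeta(\Gamma)\nabla\uin_j-\zeta'(\Gamma)\nabla w_j\big)-\Xi_jP_j\mathsf v_j,
\end{equation}
where $\mathsf v_j=\zeta(w_j)\nabla\uin_j-\zeta'(w_j)\nabla w_j$.

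\smallskip
\emph{Step 3: exceptional particles and the long-range force.}
Call $j$ \emph{good} if $F/4\le F_j\le4F$ and $|y_j-y_k|>N^{-2/5}$ for all $k\ne j$. Let $I_2(y)$ be the set of the other indices. Where the first condition fails, $F+F_j\le5(\sqrt F-\sqrt{F_j})^2$. Under the law $F_j$, the second condition fails with probability at most $CN^{-1/5}\le C/L$. Therefore
\begin{equation}\label{bad}
\int(F+F_j)\one_{\{j\in I_2\}}\ud y\le C(e_n+1/L).
\end{equation}
With $I_1$ from Lemma \ref{lem-seq}, we move the following part of \eqref{rest} into $r$:
\[
\Xi P\Big(\sum_{j\in I_1}\nabla_x\uout_j+\sum_{j\in I_2}\nabla_x\uin_j\Big).
\]
Again the divergence is taken in $x$ only. We use \eqref{uL1}, and Lemma \ref{lem-cut}(iv) with $I=I_1\cup I_2$. The cost is at most
\[
C(e_n+1/L)\ln L+CL^{-1/2}(1+v_n).
\]
The $y$-components of the first term of \eqref{rest} cost at most $Cn\|\nabla\uout\|_2^2\le C/L$. What is left of its $x$-component costs at most $C(e_n+1/L)$. This is Lemma \ref{lem-seq}(ii) with $\mathsf K=n\nabla\uout$, for which $\|\mathsf K*\rho-\nabla_x\bar\Phi\|_2\le C(\ell+N^{-1/2})$.

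\smallskip
\emph{Step 4: the short-range flux.}
What is left of $\sum_{j\in I_2}\mathcal R_j$ is
\[
P\sum_{j\in I_2}\big(\zeta(\Gamma)\nabla_y\uin_j-\zeta'(\Gamma)\nabla w_j\big)-\sum_{j\in I_2}\Xi_jP_j\mathsf v_j .
\]
For the first sum we use $A\ge\Xi P$ and Lemma \ref{lem-cut}(i). For the second we use $A\ge\sum_j\Pi_j$ and \eqref{vbounds}. By \eqref{bad}, the total cost is at most $C(e_n+1/L)\ln L$.

For good $j$, the balls $O_j=\{x:|x-y_j|\le2\ell\}$ are disjoint. Outside $O_j$ we have $\mathcal R_j=-P\zeta'(\Gamma)\nabla w_j$. As in the proof of Lemma \ref{lem-cut}(i), the sum of these outer parts costs at most $CN^3\int_{|z|>2\ell}w^2\le C/L$.

Inside $O_j$ we have $0\le\Gamma-w_j\le CN^{-1/5}$, and hence $\Xi_j=1$. Since $\zeta(w)+g\ge1$, we have there
\[
A\ge P\big(\zeta(\Gamma)+g/4\big)\ge P/5,\qquad
|\mathcal R_j-(P-P_j)\mathsf v_j|\le CN^{-1/5}P\,Nw_j .
\]
Also $(F-F_j)^2/F\le9(\sqrt F-\sqrt{F_j})^2$ for good $j$. By \eqref{vbounds} and $\|Nw\|_2^2\le C/N$, the inner parts cost at most
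\[
\frac CN\sum_j\big(h^2(F,F_j)+N^{-2/5}\big)\le C(e_n+1/L).
\]

\emph{Step 5: conclusion.}
Up to negligible terms, the defect of $A$ costs at most $Ce_n\ln L$. Apply Lemma \ref{lem-stab} with the first choice of $\cD$ and $H=1$. Together with \eqref{close}, it gives
\[
E_{n+1}(t)\le C\big(E_{n+1}(s)+L^{-1/2}\big)+C\ln L\int_s^tE_n .
\]
Summing over $n$ as in \eqref{easy} proves \eqref{key}.

By Gronwall's inequality, $\cE(t)\le C_0(\cE(s)+L^{-1/2})L^{1/4}$ whenever $0\le t-s\le1/(4C_0)$. Put $t_i=i/(4C_0)$ and $L_i=L_*^{2^{-i}}$. If $\cE(t_i)\le CL_i^{-1/2}$, the choice $L=L_i$ gives $\cE\le C_0(C+1)L_{i+1}^{-1/2}$ on $[t_i,t_{i+1}]\cap[0,T]$. We start from $\cE(0)=0$ and reach $T$ in a fixed number of steps. Thus $\sup_{t\le T}\cE(t)\le C(\kappa_N+\ep)^\vartheta$ for some $\vartheta\in(0,1/2]$. Since $1/N\le C\kappa_N^{1/2}$, Lemma \ref{lem-seq}(i) completes the proof.
\end{proof}

\section{Failure of the mean-field limit beyond the threshold}

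\begin{thm}\label{thm-fail}
Let Assumptions \ref{A1} and \ref{A2} hold. If $\ep_N\to0$ and $\limsup_N\kappa_N>0$, then \eqref{MF} fails for every $t_0>0$.
\end{thm}

We pass to a subsequence along which $\kappa_N\ge\kappa_0>0$, and allow constants to depend on $\kappa_0$. Then $\beta\to\infty$ and $N\ep\to0$. We take $T=1$. The proof rests on the following lower bound for the number of bound pairs.

\begin{lem}\label{lem-dimer}
Let $\mathcal S=\{z:\ep_*\le|z|\le2\ep_*\}$. There is $c>0$ such that, for all sufficiently small $t_1>0$,
\[
\liminf_{N\to\infty}N\,\PP\big(X^1_{t_1}-X^2_{t_1}\in\mathcal S,\ t_1<\tau\big)\ge ct_1 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
Suppose that \eqref{MF} holds. By \eqref{virial}, for every bounded stopping time $\tau'$,
\begin{equation}\label{moment}
\EE\int_0^{\tau'}\cV(X_s)\ud s=\la\rho_0,|x|^2\ra-\EE\la\mu^N_{\tau'},|x|^2\ra+\EE\int_0^{\tau'}\big(6+\la\mu^N_s,|\sigma_s|^2\ra\big)\ud s .
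\end{equation}
For $\tau'\le\tau$ the same identity holds with $\rho$ in place of $\mu^N$, and with
\[
\cV_\infty(\rho_s)=\chi\iint|x-x'|\,|\nabla\G(x-x')|\,\rho_s(x)\rho_s(x')\ud x\ud x'\le C
\]
in place of $\cV(X_s)$.

Fix $0<t<t_0\wedge1$ and put $\hat\tau=t\wedge\tau$. Use \eqref{moment} with $\tau'=\tau_{M+1}\wedge2^{-k}\lceil2^k\hat\tau\rceil\ge\hat\tau$, for large $k$. On the event $\{\tau'<\tau_{M+1}\}$ this time takes finitely many values in $(0,t_0)$. By \eqref{MF} and lower semicontinuity,
\[
\liminf_N\EE\la\mu^N_{\tau'},|x|^2\ra\ge\EE\big[\one_{\{\tau'<\tau_{M+1}\}}\la\rho_{\tau'},|x|^2\ra\big].
\]
The last term of \eqref{moment} converges by bounded convergence. As $k\to\infty$ we have $\tau'\downarrow\hat\tau<\tau_{M+1}$. Fatou's lemma and the identity for $\rho$ at $\hat\tau$ therefore give
\begin{equation}\label{upper}
\limsup_N\EE\int_0^{\hat\tau}\cV(X_s)\ud s\le\EE\int_0^{\hat\tau}\cV_\infty(\rho_s)\ud s .
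\end{equation}

On the other hand, $\nabla\G_\ep\to\nabla\G$ uniformly away from the origin. By \eqref{MF}, the pairs at distance greater than $2\ep_*$ already contribute at least the right-hand side of \eqref{upper} in the lower limit. On $\mathcal S$ we have $|z||\nabla u(z)|\ge c$. By Lemma \ref{lem-dimer} and Fatou's lemma, the pairs in $\mathcal S$ contribute a further strictly positive amount. This contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-dimer}]
Fix $\theta,t_1\in(0,1]$ and $K\ge1$. Below, constants do not depend on $t_1$. The symbol $o(1)$ refers to $N\to\infty$ with these parameters fixed, uniformly for $t\le t_1\wedge\tau$.

\smallskip
\emph{Step 1: the comparison field.}
Let $\delta=K\ep_*$, so that $\delta\le\ep\le\theta/N$ for large $N$. Put
\[
p=\frac{q_\delta}{q_\ep},\qquad\gamma=\frac1Ze^u\zeta(N|z|/\theta),\qquad g_0=p,\qquad g_1=2\chi_N(t+N^{-1})\gamma,
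\]
where $Z$ makes $\gamma$ a probability density. The profile $p$ describes pairs falling into the well, and $g_1$ describes those already trapped. By Lemma \ref{lem-kernel},
\begin{equation}\label{gamma}
NZ\asymp\kappa_N,\qquad\int_{|z|>\delta}\gamma\le CK^{-2}+o(1),\qquad c_K\le\delta^3\gamma\le C\quad\text{for }|z|\le\delta .
\end{equation}
By construction $p\nabla u=\chi_N\nabla\G_\delta$. For $|z|\ge\ep$, the function $p$ is a constant in $[\frac12,1]$. For $|z|\le\ep$, we have $p\asymp\ep^3(|z|+\delta)^{-3}$ and $|D^kp|\le Cp(|z|+\delta)^{-k}$. Hence
\begin{equation}\label{pbounds}
\int_{|z|\le\ep}(p+|\nabla p|)\le\frac{C\ep^3}\delta=\frac{C\delta}{K^2N}=o(N^{-2}),\qquad
N\int\frac{|\nabla p|^2}p\le\frac{CN\ep^3}{\delta^2}=\frac C{K^2}.
\end{equation}
We compare $F^N$ with $A=aa'gF^{N-2}$, where $g=g_0+g_1$. We use the second choice of $\cD$ in Lemma \ref{lem-stab}, so that $\cD\le(A-F^N)_+\le A$.

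\smallskip
\emph{Step 2: the weight.}
Let $\phi>0$ be smooth, with $\phi=1$ for $|z|\le1$ and $\phi=e^{-|z|}$ for $|z|\ge2$. Put
\[
H(z)=N(1-e^{-u(z)})\,\phi(z/\sqrt{t_1}),\qquad\mathfrak d(t)=\EE\Big[\int\cD H\Big](t\wedge\tau).
\]
Then $H\le C\min(N,|z|^{-1})e^{-|z|/\sqrt{t_1}}$, $\|H\|_1\le Ct_1$ and $\|\nabla H\|_1\le C\sqrt{t_1}$. For $|z|\le2/N$,
\[
|\nabla H|=Ne^{-u}|\nabla u|\le CN^2u^2e^{-u}\le CN^2 .
\]
The function $f=1-e^{-u}$ satisfies $(\Delta+\nabla u\cdot\nabla)f=e^{-u}\Delta u\le ue^{-u}\le f$. It also satisfies $(|z|\wedge1)^k|D^kf|\le Cf$ for $k=1,2$. For large $N$ we have $|\nabla u|\le1$ on $|z|\ge\sqrt{t_1}$. With \eqref{common}, these facts give
\[
\cL H\le CH/t_1+(|\nabla\Phi|+|\nabla\Phi'|)|\nabla H| .
\]
Since $\cD\le A$ and $\|\nabla\Phi(\cdot,y)\|_1\le C$, it follows that
\begin{equation}\label{LH}
\int\cD\,\cL H\le\frac C{t_1}\int\cD H+C\int g|\nabla H|\ud z .
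\end{equation}

We claim that the function $\mathsf m$ of Lemma \ref{lem-pair} satisfies
\begin{equation}\label{mH}
\int\mathsf mH\le Ct_1+o(1),\qquad\int\mathsf m|\nabla H|\le C\sqrt{t_1}+o(1).
\end{equation}
As $\mathsf m$ is subadditive, we may treat $g_0$ and $g_1$ separately. For $g_0$, both bounds follow from \eqref{pbounds} and the estimates on $H$. For $g_1$, the first follows from Lemma \ref{lem-kernel}(ii), and the contribution to the second is at most
\[
\frac CZ\int_{|z|\le2/N}(1+u)^2|\nabla u|\le\frac{C\beta}{N^2Z}\le\frac{C\beta}{N\kappa_N}=o(1).
\]
In the last step we use $\kappa_N\ge\kappa_0$ if $\beta\le\sqrt N$, and $\kappa_N\ge\beta$ otherwise.

\smallskip
\emph{Step 3: the two-body terms.}
Let $\gamma_\delta$ be $\gamma$ conditioned on $\{|z|\le\delta\}$. Let $Y$ be the bounded radial vector field with $\dv Y=\psi_\delta-\gamma_\delta$. It is supported in $\{|z|\le\delta\}$, and $|Y|\le C_K\delta^{-2}$. We split $\mathsf j=g\nabla u-\nabla g$ as $\mathsf j_1+\mathsf j_2$, where
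\[
\mathsf j_1=\chi_N(\nabla\G_\delta+Y),\qquad
\mathsf j_2=-\nabla p-\chi_NY-\frac{2\chi_N(t+N^{-1})}Z\,e^u\,\nabla\big[\zeta(N|z|/\theta)\big].
\]
We move the flux that contains $\mathsf j_1$ into $r$. Together with the term $\partial_tg$, it gives
\[
F^{N-2}\big[aa'(\partial_tg+2\dv\mathsf j_1)+\mathsf j_1\cdot(a'\nabla a-a\nabla a')\big].
\]
The inflow into the well balances the growth of $g_1$, since
\[
\partial_tg+2\dv\mathsf j_1=2\chi_N(\gamma-\gamma_\delta+\G_\delta).
\]
We have $\int a'|\nabla a|\ud x\le C_\theta$, $\int H\G_\delta\le C$ and $\int H|\mathsf j_1|\le CN^{-1}\ln N+C_K\delta$. By \eqref{gamma}, the $H$-weighted $L^1$ norm of this part of $r$ is at most $CK^{-2}+o(1)$.

The field $\mathsf j_2$ is supported in $\{|z|\le2/N\}$. We use \eqref{pbounds} for its first term, and $g\ge2\chi_N\gamma/N$ for its second. For the third we use $g\ge g_1$, and $e^u\le C_\theta$ on $|z|\ge\theta/N$. This gives
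\begin{align*}
\int H\frac{|\mathsf j_2|^2}g&\le\frac C{K^2}+C_KN\delta^2+\frac{C_\theta(t+N^{-1})}{NZ}\le CK^{-2}+C_\theta t_1+o(1),\\
\int|\mathsf j_2||\nabla H|&\le CN^2\|\mathsf j_2\|_1\le o(1)+C_KN\delta+\frac{C_\theta(t+N^{-1})}{NZ}\le C_\theta t_1+o(1).
\end{align*}

\emph{Step 4: conclusion.}
At $t=0$ we have $\cD\le\rho_0^{\otimes N}(g-1)_+$, so $\mathfrak d(0)=o(1)$ by \eqref{pbounds}. We insert \eqref{LH}, \eqref{mH}, Lemma \ref{lem-pair} and Step 3 into Lemma \ref{lem-stab}. Since $\EE\int_0^1v_{N-2}\le C$, we get for $t\le t_1$
\[
\mathfrak d(t)\le\frac C{t_1}\int_0^t\mathfrak d+Ct_1\big(\theta+K^{-2}+C_\theta\sqrt{t_1}\big)+o(1).
\]
By Gronwall's inequality, $\mathfrak d(t_1)\le Ct_1(\theta+K^{-2}+C_\theta\sqrt{t_1})+o(1)$.

Pointwise we have $F^N\ge A/2-9\cD$. On $\mathcal S$ we have $H\ge N/2$, and $\int_{\mathcal S}\gamma\ge c$ by Lemma \ref{lem-kernel}(iii). By Lemma \ref{lem-cut}(ii) and the $W^{2,2}$ bound on $\rho$, we have $\int aa'\ud x=\|\rho_t\|_2^2+o(1)$, uniformly in $y$ and in $z\in\mathcal S$. Consequently
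\[
N\,\PP\big(X^1_{t_1}-X^2_{t_1}\in\mathcal S,\ t_1<\tau\big)\ge ct_1\EE\big[\one_{\{t_1<\tau\}}\|\rho_{t_1}\|_2^2\big]-18\,\mathfrak d(t_1)-o(1),
\]
where $c$ does not depend on $\theta$ or $K$. The expectation tends to $\|\rho_0\|_2^2>0$ as $t_1\downarrow0$. The lemma follows by first fixing $\theta$ small and $K$ large, and then taking $t_1$ small.
\end{proof}

The two theorems together give the criterion stated in the introduction.

\begin{cor}\label{cor-iff}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\ep_N\to0$. The following are equivalent:
\begin{enumerate}[(i)]
\item the mean-field limit \eqref{MF} holds on $(0,t_0)$ for some $t_0>0$;
\item it holds on $(0,\infty)$;
\item $\kappa_N\to0$;
\item condition \eqref{criterion} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm-fail} shows that (i) implies (iii). Theorem \ref{thm-main}, with $M\to\infty$, shows that (iii) implies (ii), which contains (i).

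It remains to compare (iii) and (iv). The function $f(\beta)=\beta-\frac92\ln(1+\beta)$ has derivative tending to $1$ at infinity, and $f(2\ln N+\frac92\ln\ln N)=2\ln N+O(1)$. So (iii) is equivalent to $\beta-2\ln N-\frac92\ln\ln N\to-\infty$. Both this condition and (iv) force $1/(N\ep)=O(\ln N)$. Since $\G_\ep(0)=c_\psi/\ep+O(1)$, in that range $\beta=\chi c_\psi/(N\ep)+o(1)$.
\end{proof}

\end{document}
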